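\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\begin{center}
{\Large\textbf{The hyperbolic Fibonacci groups and relative asphericity}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine which generalised Fibonacci groups $F(r,n)$ with $r\ge3$ are hyperbolic, and prove that every infinite one other than $F(3,4)$ and $F(5,3)$ contains the free group $F_2$. This sharpens the classification of the finite $F(r,n)$ completed by Edjvet and Juh\'asz, whose groups $F(7+5k,5)$ and $F(8+5k,5)$ turn out to contain $F_2\times\Z$. The same method proves asphericity for exceptional families of relative presentations with relator $x^lgx^kh$.

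\medskip
\textbf{Mathematics Subject Classification}: 20F05, 20F67, 57M07.

\textbf{Keywords}: Fibonacci groups; hyperbolic groups; relative asphericity.
\end{abstract}

\section{Introduction}

For integers $r,n\ge2$ the generalised Fibonacci group is
\[
F(r,n)=\langle x_0,\dots,x_{n-1}\mid x_ix_{i+1}\cdots x_{i+r-1}=x_{i+r}\ \ (i \bmod n)\rangle .
\]
Edjvet and Juh\'asz \cite{EJ} finished the list of the finite groups in this family by proving that $F(7+5k,5)$ and $F(8+5k,5)$ are infinite for $k\ge0$. Less is known about the infinite members. The hyperbolic groups $F(2,n)$ have been determined; see \cite{HKM} and \cite{Ch}. For $r\ge3$ the strongest result we know of is due to Chalk and Edjvet \cite{CE}, who prove hyperbolicity for $n\ge6r+1$ and decide it for every $F(3,n)$. We decide it for all $r\ge 3$ and all $n$.

\begin{theorem}\label{main}
Let $r\ge3$ and $n\ge2$.
\begin{enumerate}
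\item[(i)] If $r\equiv0$ or $1\pmod n$, or $n=4$ and $r\equiv2\pmod 4$, or $(r,n)\in\{(3,5),(3,6)\}$, then $F(r,n)$ is finite.
\item[(ii)] $F(3,4)$ and $F(5,3)$ are virtually nilpotent and contain $\Z^2$.
\item[(iii)] If $n\ge7$, $n$ divides none of $r$, $r-1$, $2r+2$, and $(r,n)$ is not of the form $(5+8k,8)$, then $F(r,n)$ is a torsion-free non-elementary hyperbolic group.
\item[(iv)] In every other case $F(r,n)$ contains both $F_2$ and $\Z^2$.
\end{enumerate}
\end{theorem}

So the infinite hyperbolic groups are exactly those in (iii), and each $F(r,n)$ with $r\ge3$ either is virtually nilpotent or contains $F_2$. Part (i) is quoted from \cite[Theorem 1.1]{EJ}.

Following \cite{BEW}, a relative presentation $\langle H,x\mid R\rangle$ is \emph{aspherical} if $\pi_2(L,K)=0$, where $K$ is a $K(H,1)$ and $L$ is obtained from $K\vee S^1$ by attaching a 2-cell along $R$. For the relators considered here this is implied by the pictorial condition of \cite{BP}, and it is the property from which the group-theoretic consequences are drawn. Relators $x^lgx^kh$ are studied in \cite{AE}, \cite{AEJ} and \cite{Da}, and surveyed in \cite{BEW}. The classifications in \cite{AE} and \cite{AEJ} leave exceptional cases, which arise when one of $g,h$ is the square of the other or when $\langle g,h\rangle\cong\Z_6$. Our second result concerns these cases. Parts of (i) with $|h|>6$ are in the papers just cited.

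\begin{theorem}\label{asph}
Let $g,h\in H$ and let $l,k$ be non-zero integers with $\max(|l|,|k|)\ge6\gcd(l,k)$. Suppose that, up to interchanging $g$ and $h$, one of the following holds:
\[
\text{(i) } g=h^2,\ |h|\ge6;\qquad \text{(ii) } g=h^4,\ |h|=6;\qquad \text{(iii) } g=h^3,\ |h|=6 .
\]
Then $\langle H,x\mid x^lgx^kh\rangle$ is aspherical and $x$ has infinite order.
\end{theorem}

We do not obtain a corresponding statement for $|h|=5$. For $F(r,5)$ we rely on \cite[Theorem 1.2 and Corollary 1.3]{EJ}: for $r\ge7$ the relative presentation $\mathcal P_r=\langle t,u\mid t^5,t^2utu^{-r}\rangle$ is aspherical, and $u$ has infinite order in the group $G(\mathcal P_r)$ that it defines. From this we deduce the following.

\begin{theorem}\label{knot}
If $r\ge7$ and $r\equiv2$ or $3\pmod5$, then $G(\mathcal P_r)$ contains $\langle x,y\mid y^2=x^{r+1}\rangle$. Hence $F(r,5)$ contains $F_2\times\Z$.
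\end{theorem}

Section 2 reduces Theorem \ref{main} to Theorem \ref{knot} and three propositions. Section 3 sets up the curvature argument and Section 4 proves Theorem \ref{asph}. The propositions are proved in Sections 5 and 6, and Theorem \ref{knot} in Section 7.

\section{Fibonacci groups}

We use the standard shift extension
\[
E=E(r,n)=\langle x,a\mid a^n,\ x^ra=a^rx\rangle .
\]
Substituting $x=x_0a$ and $x_i=a^ix_0a^{-i}$ shows that $E=F(r,n)\rtimes\langle a\rangle$, where $F(r,n)$ is the kernel of the retraction $\rho\colon E\to\langle a\rangle$ with $\rho(x)=a$. Put
\begin{equation}\label{fib}
A=\langle x\rangle,\quad B=\langle a\mid a^n\rangle,\quad p=x^r,\quad q=x,\quad b=a^r .
\end{equation}
Then $E$ is the quotient of $A*B$ by the relation $pa=bq$.

Call $(r,n)$ \emph{regular} if $r\ge3$, $n\ge6$, $r\not\equiv0,\pm1\pmod n$ and $(r,n)\ne(3,6)$. Call a regular pair \emph{toroidal} if $n=6$, or $n\mid 2r+2$, or $n=8$ and $r\equiv5\pmod8$. The term \emph{aspherical product} is defined in Section 3.

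\begin{proposition}\label{P1}
If $(r,n)$ is regular then $E$ is an aspherical product of $A$ and $B$. For $N>24r$, the group $E/\langle\langle x^N\rangle\rangle$ is an aspherical product of $\Z_N$ and $B$.
\end{proposition}

\begin{proposition}\label{P2}
If $(r,n)$ is regular and not toroidal then $E$ is hyperbolic.
\end{proposition}

\begin{proposition}\label{P3}
If $(r,n)$ is regular then $F(r,n)$ is torsion-free and contains $F_2$. If $(r,n)$ is toroidal then it also contains $\Z^2$.
\end{proposition}

Asphericity for many regular pairs is already known from \cite{Pr} and \cite{Ch98}. We prove it again because the other statements depend on our particular angles.

\begin{proof}[Proof of Theorem \ref{main}]
The propositions deal with the regular pairs. A pair that is not regular is covered by (i), or by Theorem \ref{knot}, or has $n\ge3$ and $n\mid r+1$. In the last case we use the familiar description of $E$ as a central extension. With $y=ax^r$,
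\[
E=\langle x,y,z\mid z\text{ central},\ y^2=x^{r+1}=z,\ (yx)^n=z^n\rangle ,
\]
and $T=E/\langle z\rangle$ is the $(2,r+1,n)$ triangle group. It is Euclidean for $(r,n)=(3,4),(5,3)$ and hyperbolic otherwise.

Write $T=\Phi/M$ with $\Phi$ free on $x,y$. Since $H_1(T;\Q)=0$ and $H_2(T;\Q)=\Q$, the group $M/[\Phi,M]$ has rank 3, so it is free abelian on the three relators. Sending these to $1,1,n\in\Z$ gives a central extension of $T$ by $\Z$, which shows that $z$ has infinite order. Thus $E$ contains $\Z^2$. It is virtually nilpotent if $T$ is Euclidean, and contains $F_2$ otherwise. These properties pass to subgroups of finite index.
\end{proof}

\section{Diagrams and curvature}

Let $A=\langle x\rangle$ be cyclic, let $B$ be a group, and let $p,q\in A$ and $a,b\in B$ be non-trivial. Put $R=paq^{-1}b^{-1}$ and $G=(A*B)/\langle\langle R\rangle\rangle$. Form $Y$ by joining a $K(A,1)$ to a $K(B,1)$ by an arc and attaching a 2-cell along $R$.

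We call $G$ an \emph{aspherical product} if $A$ and $B$ embed in $G$ and $\pi_2Y=0$. If $A$ is infinite, the relative presentation $\langle B,x\mid R\rangle$ is then aspherical. For an aspherical product, collapsing each lift of $K(A,1)$ and $K(B,1)$ in the universal cover of $Y$ gives a contractible 2-complex $X$. Its vertices are the cosets of $A$ and $B$, and its edges and its 2-cells are both indexed by $G$.

The relation $pa=bq$ can be written $p^{-1}b=aq^{-1}$. So, on replacing $x$ by $x^{-1}$, we may \emph{interchange $a$ and $b$}.

A \emph{diagram} is a finite connected oriented graph in the 2-sphere, with at least one edge, in which each edge has one side labelled $a$ and the other $b$. One region $\Delta_0$ is distinguished, and $m\ge1$ of its corners are \emph{marked}. Vertices and regions are called \emph{cells}, and the degree of a cell is its number of corners. The \emph{inner} cells are the vertices with no marked corner and the regions other than $\Delta_0$.

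The label of a region is the word in $a^{\pm1},b^{\pm1}$ read along its boundary. The label of a vertex is read around a small circle. On crossing an edge from its $b$-side to its $a$-side we read $p$ at its tail and $q$ at its head, and on crossing the other way we read the inverse. Labels are taken up to cyclic permutation and inversion. We require the following.
\begin{enumerate}
\item[\textbf{D1}.] The two letters that meet at an unmarked corner do not cancel.
\item[\textbf{D2}.] The label of an inner region is trivial in $B$.
\item[\textbf{D3}.] The label of an inner vertex is trivial in $A$, and no proper non-empty cyclic subword of it is.
\end{enumerate}
Our vertices play the part of the regions of the amended diagram in \cite{EJ}, and the use of bridge moves below is modelled on that paper.

\begin{lemma}\label{pictures}
(i) If no diagram has $m=1$, then $G$ is an aspherical product.

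(ii) If in addition there is a constant $C$ such that every diagram has at most $Cm$ edges, then $G$ is hyperbolic relative to $\{A,B\}$.
\end{lemma}

\begin{proof}
We use pictures over $Y$ as in \cite{Ho}. Each disc has four corners, labelled by $R^{\pm1}$, and the arcs separate $A$-regions from $B$-regions. Put a vertex in each $A$-region, and draw an edge through each disc from its $p$-corner to its $q$-corner. An arc between two discs becomes a corner of this graph.

If D1 fails at such a corner, the two discs form a dipole and can be cancelled. If the second part of D3 fails, a bridge move splits an $A$-region in two and creates no disc or closed arc. Neither operation changes the homotopy class represented.

(i) Call a picture \emph{bad} if it represents an essential sphere, or a disc whose boundary is an essential loop in $K(A,1)$ or $K(B,1)$. If $G$ is not an aspherical product there is a bad picture. An innermost component of a bad picture either is bad itself or can be deleted. So there is a connected bad picture with the least possible number of discs, this number is positive, and bridge moves as above keep it connected.

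Among such pictures take one with the most $A$-regions. Its graph satisfies D1--D3, except that one cell may have a non-trivial label. Marking a corner of that cell, or any corner if there is no such cell, gives a diagram with $m=1$.

(ii) Let $w\in A*B$ be cyclically reduced of length $2M$ and trivial in $G$. By (i), components of a picture for $w$ that miss the boundary can be deleted. Among pictures for $w$ without such components, take one with the fewest discs and then the most $A$-regions. Discard isolated vertices of its graph, and mark each corner in which the $A$-region meets the boundary. At most $M$ corners are marked. Each component of the graph is a diagram, with its outer region as $\Delta_0$. So there are at most $CM$ discs and the relative Dehn function is linear, which is the definition of relative hyperbolicity in \cite{Os}.
\end{proof}

By D1 there are six types of unmarked corner. Each determines a subword, up to inversion, of both labels.
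\[
\begin{array}{l|cccccc}
\text{type}&\alpha&\beta&\gamma&\delta&\sigma&\tau\\ \hline
\text{region}&aa&bb&ab&ba&a^{-1}b&ab^{-1}\\
\text{vertex}&pq^{-1}&p^{-1}q&qp&pq&pp&qq
\end{array}
\]
The first four are \emph{turning} corners. An inner region has equally many corners of types $\sigma$ and $\tau$. If it has none, it is \emph{positive}.

Suppose that both corners beside an end of an edge are turning. It is a \emph{Z-end} if their types are $\{\alpha,\beta\}$ or $\{\gamma,\delta\}$, and a \emph{U-end} otherwise. Read both sides of the edge in the direction of the edge. Then the tail is a U-end when its letters $a$ and $b$ are preceded by the same member of $\{a,b\}$, and a Z-end when they are preceded by different members. The same holds at the head with ``followed'' for ``preceded''. This will be used repeatedly.

Let $n_p$ and $n_q$ be the numbers of tails and heads at an inner vertex. Draw its label as a path in $\Z^2$ with $p=(1,0)$ and $q=(0,1)$. The path turns twice the same way at a U-end, and opposite ways at a Z-end. If the path closes up, it is a simple polygon by D3, and we call the vertex a \emph{polygon}. Here $n_p$ and $n_q$ are even, and we have the following possibilities.
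\begin{itemize}
\item A polygon of degree 4 is a \emph{square}. Its corners are $\alpha,\gamma,\beta,\delta$ in cyclic order, and it has four U-ends.
\item A polygon of degree 6 is a \emph{domino}, that is, a $1\times2$ or $2\times1$ rectangle. It has one turning corner of each type and no Z-end.
\item A polygon of degree 8 has at most one reflex corner. So it has at most two Z-ends and at most two corners $\beta$.
\item A polygon of larger degree has $\max(n_p,n_q)\ge6$.
\end{itemize}

We assign an angle $\theta$ to each corner, \emph{in units of $\pi/6$}. The curvature of a vertex is $12-\sum\theta$. The curvature of a region is $12-\sum(6-\theta)$, and $6-\theta$ is called the exterior angle. By Euler's formula the total curvature is 24. An assignment is \emph{admissible} if
\begin{itemize}
\item the angles are multiples of $\frac12$ in $[0,5]$, and those of $\Delta_0$ equal 5;
\item any two consecutive angles at a vertex add up to at least 1;
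\item no inner cell has positive curvature.
\end{itemize}
We will only specify angles in inner regions, and the first two conditions will be evident. They imply the third at vertices of degree at least 24.

A cell is \emph{flat} if it is inner and has curvature 0. Say that a vertex and a region are at distance 1 if they share a corner. A vertex is \emph{deep} if all cells within distance 10 of it are flat.

\begin{lemma}\label{curv}
If every diagram has an admissible assignment, then $G$ is an aspherical product. If the assignments can be chosen without deep vertices and $B$ is finite, then $G$ is hyperbolic.
\end{lemma}

\begin{proof}
A cell of degree $d$ has curvature $\kappa\le12-d/2$. If it is inner but not flat then also $\kappa\le-\frac12$, so $25\kappa\le-d/2$. At most $m+1$ cells are not inner. Hence
\[
24\le12(m+1)-S/50,
\]
where $S>0$ is the sum of the degrees of the cells that are not flat. So $m\ge2$ and $S\le600m$, and Lemma \ref{pictures}(i) applies.

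Flat cells have degree at most 24. If there is no deep vertex, there are therefore at most $24^{10}S$ flat vertices, and Lemma \ref{pictures}(ii) applies. A finitely generated group that is hyperbolic relative to hyperbolic subgroups is hyperbolic \cite[Corollary 2.41]{Os}.
\end{proof}

An inner region is \emph{small} if it has degree at most 3, or is positive of degree at most 5. All other regions, including $\Delta_0$, are \emph{large}. Given $s\in\{1,2\}$, the \emph{standard angles} of a large inner region are 4 at turning corners, $s$ at corners $\sigma$, and $4-s$ at corners $\tau$. A turning corner then has exterior angle 2 and a pair $\sigma,\tau$ has total exterior angle 8. So such a region has non-positive curvature.

\section{Proof of Theorem \ref{asph}}

Take $A$ infinite, $B=H$, $p=x^l$, $q=x^{-k}$, $a=g$ and $b=h^{-1}$. If an inner vertex is not a polygon, its path ends at a non-zero multiple of $(k,l)/\gcd(l,k)$. Therefore
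\begin{equation}\label{six}
\text{an inner vertex is a polygon of degree $4$, $6$ or $8$, or has }\max(n_p,n_q)\ge6 .
\end{equation}
Give the large inner regions standard angles with $s=2$. By Lemma \ref{curv} it suffices to extend this to an admissible assignment. After interchanging $a$ and $b$ if necessary, there are three cases. In each of them a small region of degree $d$ receives angle sum at most $6d-12$, so we need only check that inner vertices have angle sum at least 12. At a square or domino we also write $\alpha,\beta,\gamma,\delta$ for the angles at these corners.

\medskip
\textbf{Case 1}\quad $a=b^{-2}$, where $b$ has order $n$ and $6\le n\le\infty$.

The small labels are $ab^2$, together with $a^{n/2}$ if $n\in\{6,8,10\}$ and $a^4b$ if $n=7$. In a region $a^4b$ give the corners $\alpha$ angle 4 and the other two angle 3. Call the other small regions, and their corners, \emph{thin}, and give these corners angle 2.

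Suppose that an edge has thin regions on both sides. One side reads $b\underline ab$ or $a\underline aa$, and the other reads $a\underline bb$ or $b\underline ba$. So the edge has one U-end and one Z-end. On each side, move angle $\frac12$ from the corner at the Z-end to the corner at the U-end. Thus the Z-end loses 1 and the U-end gains 1.

Consider a square, which loses nothing. Let $n\ne7$. If at most two corners are thin, the angle sum is at least $4+4+2+2$. If three are thin it is at least $10+2$, and if four are thin it is $8+4$. Now let $n=7$, so that $\alpha\ge4$. If the corner $\beta$ is not thin then $\beta\ge4$. If it is thin, then each of $\gamma,\delta$ either has angle at least 3 or is thin and brings a gain of 1. In all cases the sum is at least 12.

A domino loses nothing, and a polygon of degree 8 loses at most 2. At any inner vertex the number of Z-ends is at most the number of turning corners, which is at most $2\min(n_p,n_q)$. So the angle sum is at least $2\max(n_p,n_q)$, and (\ref{six}) finishes this case.

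\medskip
\textbf{Case 2}\quad $b=a^2$, where $a$ has order 6.

The small labels are $b^3$, $a^2b^{-1}$, $a^2b^2$, $a^4b$ and $abab$. In the first three give corners $\gamma,\delta$ angle 4 and all other corners angle 2. In $a^4b$ give the consecutive corners $\delta,\alpha,\alpha,\alpha,\gamma$ the angles $4,3,4,3,4$. In $abab$ treat the two corners at the ends of each letter $b$ together. If exactly one of them is at a square, it gets 4 and the other gets 2. Otherwise both get 3.

All angles are at least 2, so only squares need checking. At a square, $\gamma,\delta\ge3$. If $\gamma=3$, the edge between $\gamma$ and $\alpha$ leads to a square, and its letter $b$ is followed by $a$. Hence so is its letter $a$. The region at $\alpha$ then contains $aaa$, and $\alpha\ge3$. The same holds if $\delta=3$. If $\gamma=\delta=3$, the corner $\alpha$ is the middle of a subword $aaaa$, and $\alpha\ge4$. So the angle sum is always at least 12.

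\medskip
\textbf{Case 3}\quad $b=a^3$, where $a$ has order 6.

The small labels are $b^2$, $b^4$ and $a^3b$. Give the corners of $b^2$ angle 0 and those of $b^4$ angle 3. Call a square \emph{special} if its corner $\beta$ lies in a bigon.

The first and last letters $a$ of a region $a^3b$ are its \emph{outer edges}. An outer edge joins a corner $\alpha$, at a vertex $v$, to a corner $\gamma$ or $\delta$, at a vertex $w$. Give these two corners, in that order, the angles
\begin{enumerate}
\item[(a)] $(2,4)$ if $w$ is a special square;
\item[(b)] $(4,2)$ if $v$ is a special square, or if $v$ is a square and $w$ is not;
\item[(c)] $(3,3)$ otherwise.
\end{enumerate}
If a bigon lies across an outer edge, then the end at $v$ is a Z-end. This happens in (a). So (a) and (b) do not overlap, and $\alpha\ge3$ at every square and domino.

A special square has $\alpha,\gamma,\delta\ge4$. Let $w$ be any other square, so that $\beta\ge3$. We may assume that $\gamma$ or $\delta$ equals 2. That outer edge then joins two squares, so the region across it contains $abb$ or $bba$. Hence this region is large and $\beta\ge4$. This suffices unless $\gamma=\delta=2$ and the corner $\alpha$ of $w$ also lies in a region $a^3b$. In that event the outer edge at this corner $\alpha$ has a letter $b$ next to it at its far end, while its other side reads $a\underline ba$. So the far end is a Z-end, (b) gives $\alpha=4$, and the angle sum is at least 12.

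At a domino the corner $\alpha$ and the two corners that are not turning contribute at least 7. If $\beta\ne0$ then $\beta+\gamma+\delta\ge7$. If $\beta=0$, the corner $\gamma$ or $\delta$ next to $\beta$ lies in a large region or falls under (c), so $\gamma+\delta\ge5$.

Finally, no end of an edge lies beside two corners $\beta$, so a vertex has at most $\min(n_p,n_q)$ of them. By (\ref{six}), each remaining inner vertex has at least six corners not of type $\beta$, and each of these has angle at least 2. This proves Theorem \ref{asph}. \qed

\section{Proof of Propositions \ref{P1} and \ref{P2}}

Let $(r,n)$ be regular and use the notation (\ref{fib}). By Lemma \ref{curv} we must find admissible assignments, and show that they have no deep vertices unless $(r,n)$ is toroidal.

We may take $A$ infinite. Indeed, if $A=\Z_N$ with $N>24r$, then an inner vertex of degree less than 24 also satisfies D3 in the infinite cyclic group, and the other vertices need no checking. If $n=6$ and $r\ne4$, then $r\ge8$ and Section 4 supplies the angles. So assume that $n\ge7$ or $(r,n)=(4,6)$.

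An inner vertex that is not a polygon has $n_q\ge r$. In particular an inner vertex with $n_q=2$ is a rectangle, and its two heads lie between $\beta,\gamma$ and between $\alpha,\delta$. An inner vertex with label $q^rp^{-1}$ is a \emph{belt}. It has one corner $\alpha$, one corner $\beta$ and $r-1$ corners $\tau$.

\begin{lemma}\label{belt}
An inner vertex that is not a belt has turning corners of all four types.
\end{lemma}

\begin{proof}
The label traces a simple cycle in $A\cong\Z$. Its highest point gives a corner $\alpha$ and its lowest point a corner $\beta$. If it uses letters from both $\{p,q^{-1}\}$ and $\{p^{-1},q\}$, then the passages from one set to the other and back give corners $\delta$ and $\gamma$.

Otherwise we may assume that its steps are $+1$ and $-r$. On the way from the lowest point to the highest it visits every integer between them. By D3 it returns in one step, so the vertex is a belt.
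\end{proof}

\begin{lemma}\label{deep}
Suppose that every flat vertex whose regions are all flat is a square or a belt. Then, within distance 6 of a deep vertex, all vertices are squares and all regions are positive.
\end{lemma}

\begin{proof}
Vertices within distance 8 have no corner $\sigma$. So regions within distance 7 are positive, and vertices within distance 6 have no corner $\tau$.
\end{proof}

The only positive words of length at most 3 that can be trivial in $B$ are $b^2$, $b^3$, $ab^2$ and $a^2b$. This gives four cases. The pair $(4,6)$ is treated in Case 4, and in the first three cases we assume $n\ge7$.

\medskip
\textbf{Case 1}\quad None of these words is trivial.

Give turning corners angle 3. If $r=3$ there are no inner regions of degree less than 4, and we give all other corners angle 3 too. If $r\ge4$, give corners $\sigma$ angle $\frac12$ and corners $\tau$ angle $\frac52$. An inner region that is not positive has degree at least 3, and so has exterior angle sum at least $9+3$. Belts have angle sum at least 12. By Lemma \ref{belt} the assignment is admissible and Lemma \ref{deep} applies.

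At a deep vertex, therefore, the four regions are positive of degree 4 and the four edges lead to U-ends. So the labels of these regions are
\[
u_1bbv_1,\qquad u_2bav_1,\qquad u_1abv_2,\qquad u_2aav_2
\]
for some $u_i,v_i\in\{a,b\}$. If one of them has exactly two letters $b$, then $n\mid2r+2$. Otherwise the second and third each have one or three letters $b$. If both had one, the first would have two. If both had three, the fourth would have two. Hence $a^3b=ab^3=1$, which gives $n=8$ and $r\equiv5\pmod 8$. In either event $(r,n)$ is toroidal.

\medskip
\textbf{Case 2}\quad $b^3=1$.

Here $n\ge9$, and $a^ib^j=1$ implies $a^{3i}=1$. So $b^3$ is the only label of length at most 3, and $a^2b^2\ne1$. Assign angles by type:
\[
(\alpha,\beta,\gamma,\delta,\sigma,\tau)=
\begin{cases}(4,2,3,3,1,3)&\text{if }a^3b\ne1,\\ (2,2,4,4,1,3)&\text{if }a^3b=1.\end{cases}
\]
In the second line $n=9$ and $r\equiv6\pmod9$. Belts have angle sum at least 12, so by Lemma \ref{belt} all inner vertices do, and only squares and belts can be flat.

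An inner region that is not positive has exterior angle sum at least $8+2+2$. In the first line, the positive words with exterior angle sum at most 12 are
\[
a^i\ (i\le6),\qquad b^j\ (j\le3),\qquad a^ib\ (i\le4),\qquad ab^2,\qquad a^2b^2,\qquad abab .
\]
Only $b^3$ and $a^4b$ can be trivial, and both have sum exactly 12. In the second line, a positive word with sum at most 12 has length at most 6. The trivial positive words of such length are $b^3$, $a^3b$ and $b^6$, with sums 12, 12 and 24.

So the assignment is admissible, and every flat positive region has label $b^3$, $a^3b$ or $a^4b$. At a deep vertex the region at $\beta$ is $b^3$. The edge between $\beta$ and $\gamma$ has two U-ends, so the region at $\gamma$ contains $bab$. This is impossible.

\medskip
\textbf{Case 3}\quad $b^2=1$.

Here $b=a^{n/2}$, $n\ge8$ and $r\ge4$. Use standard angles with $s=1$. The small labels are $b^2$, $b^4$ and, if $n=8$, $a^4b$. Give the corners of $b^2$ angle 0 and those of $b^4$ angle 3. In $a^4b$ give the middle corner $\alpha$ angle 4. Each of the first and last letters $a$ joins a corner $\alpha$ to a corner $\gamma$ or $\delta$. These get $(3,4)$ if a bigon lies across that edge, and $(4,3)$ otherwise.

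The corner on the $a$-side of a head has type $\alpha$, $\gamma$ or $\tau$, and so has angle at least 3. Distinct heads give distinct corners. Hence an inner vertex with $n_q\ge4$ has angle sum at least 12. If it is not a belt, it also has a corner $\delta$ and is not flat.

The other inner vertices are rectangles with $n_q=2$. They have no Z-end, so $\alpha\ge4$. If $\beta\ne0$, the angle sum is at least 13. If $\beta=0$ then $\gamma\ge4$. In that case a square has $\delta\ge4$, and a longer rectangle has $\delta\ge3$ and at least two corners $\sigma$. So the assignment is admissible, and the flat vertices are belts or squares with $\beta$ in a bigon.

At a deep vertex the region at $\gamma$ therefore contains $bab$, as in Case 2, and has no corner $\beta$. Being flat and positive, it is a hexagon with two or three letters $b$. Then $a^4=1$ or $a^3b=1$, contrary to $n\ge8$.

\medskip
\textbf{Case 4}\quad $ab^2=1$ or $a^2b=1$.

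Interchanging $a$ and $b$ if necessary, we have $a=b^{-2}$ with $b$ of order $n$. Use the angles of Case 1 of Section 4, but with $s=1$. Regions and squares were checked there. If $r=3$ then $n=7$, and no corner $\alpha$ is thin.

A rectangle with $n_q=2$ that is not a square has no Z-end. The two corners at each of its heads total at least 5, and it has at least two corners $\sigma$. So its angle sum is at least 12, and at least 13 if its corner $\alpha$ is not thin.

For the other vertices, define the \emph{share} of a head to be the sum of the angles of the turning corners beside it and half the angles of the corners $\tau$ beside it. The angle sum of a vertex is the sum of the shares and of the angles at corners $\sigma$. Each corner contributes at least $\frac32$ to the share, before any gain or loss at the head itself. So a share is at least 2 at a Z-end, at least 4 at a U-end, and at least 3 otherwise. A head beside a corner $\alpha$ that is not thin has share at least $\frac{11}2$, which improves each of these bounds by at least $\frac32$.

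A belt thus has angle sum at least $3r$, and at least $4+2+6$ if $r=3$. Now consider a vertex with $n_q\ge3$ that is not a belt.
\begin{itemize}
\item If only one of $p,p^{-1}$ occurs in the label, it occurs at least twice. So $n_q\ge2r\ge6$ and the shares total at least 12.
\item If both occur, there are at least two subwords $q^{\pm j}$ lying between a $p$ and a $p^{-1}$. Each has total share at least $2j+2$, so the shares total at least $2n_q+4$. This is at least 12 if $n_q\ge4$.
\item If both occur and $n_q=3$, then $r=3$ and a corner $\alpha$ raises the total from 10 to $11\frac12$. There is also either a corner $\sigma$, or the label is $(qp^{-1})^2qp$ and has a second corner $\alpha$. So the angle sum exceeds 12.
\end{itemize}
Hence the assignment is admissible.

Let $n\ge7$. The thin regions $a^4$ and $a^5$ are not flat, so a vertex whose regions are flat has no thin corner $\alpha$. By the bounds above, Lemma \ref{deep} applies. The edges at vertices within distance 4 of a deep vertex have no Z-end, so none of them has thin regions on both sides. Each of these vertices is thus a square with $\alpha=4$ and $(\beta,\gamma,\delta)=(4,2,2)$ or $(2,3,3)$.

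In particular the deep vertex lies on a triangle $ab^2$. Let $v$ and $w$ be the vertices at the corners $\gamma$ and $\beta$ of this triangle. Then $v$ is of the first kind and $w$ is of the second. Both $\gamma$ and $\delta$ at $v$ lie in triangles, so the region at its corner $\alpha$ contains $baab$. But this is also the region at the corner $\gamma$ of $w$, whose label is $a^4b$. So there is no deep vertex, and Propositions \ref{P1} and \ref{P2} are proved. \qed

\section{Proof of Proposition \ref{P3}}

Let $(r,n)$ be regular. By Proposition \ref{P1} and Serre's theorem \cite[Theorem 2.4(c)]{BEW},
\begin{equation}\label{serre}
\begin{array}{l}
\text{every finite subgroup of $E$ is conjugate into $B$,}\\
\text{and $B\cap wBw^{-1}=1$ for $w\in E\setminus B$.}
\end{array}
\end{equation}
Since $\rho$ is injective on each conjugate of $B$, the group $F(r,n)$ is torsion-free. It is enough to find the required subgroups in $E$.

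\medskip
\textbf{Free subgroups.}\quad Fix $N>24r$ and let $K$ be the kernel of $E\to E_N=E/\langle\langle x^N\rangle\rangle$. By Proposition \ref{P1} the complex $X_N$ associated with $E_N$ is contractible. The group $E_N$ is infinite, for otherwise $X_N$ would have Euler characteristic $|E_N|/N+|E_N|/n\ge2$.

Let $\hat Y$ be the cover of $Y$ with fundamental group $K$. The preimage of $K(B,1)$ has contractible components. The preimage of the circle $K(A,1)$ consists of infinitely many circles. Collapsing each of these components to a point gives $X_N$. Hence $H_2(\hat Y;\Q)=0$, and the circles are linearly independent in $H_1(\hat Y;\Q)$. So $H_2(K;\Q)=0$ and $H_1(K;\Q)$ has infinite dimension.

By a theorem of Stallings \cite[Section 7]{St}, if $H_2(K;\Q)=0$ then elements of $K$ that are independent in $H_1(K;\Q)$ freely generate a free group. Thus $E$ contains $F_2$.

\medskip
\textbf{Free abelian subgroups.}\quad We use the relation in the forms $pa=bq$, $p^{-1}b=aq^{-1}$ and $b^{-1}p=qa^{-1}$. Let $\chi\colon E\to\Z_{r-1}$ be given by $\chi(x)=1$ and $\chi(a)=0$.

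\begin{lemma}\label{klein}
If $v,z\in E$ satisfy $vzv^{-1}=z^{-1}$, $\chi(v)\ne0$ and $z\ne1$, then $\langle v^2,z\rangle\cong\Z^2$.
\end{lemma}

\begin{proof}
By (\ref{serre}), $v$ has infinite order and every non-trivial finite subgroup has finite normaliser. So $z$ has infinite order. If $v^{2i}z^j=1$, conjugating by $v$ gives $z^{2j}=1$, and so $i=j=0$.
\end{proof}

Suppose that $n\mid2r+2$, so that $ab$ has order 2. Then
\[
(qb)^2=qp\,ab=pq\,a^{-1}b^{-1}=(pb^{-1})^2 .
\]
Hence $v=qb$ inverts $z=v^{-1}pb^{-1}$. As $\chi(v)=1$ and $\rho(z)=(ab)^{-1}\ne1$, Lemma \ref{klein} applies.

Suppose that $n=8$ and $r\equiv5\pmod8$, so that $a^3b=ab^3=1$. Put $v=b^2p^{-1}$ and $z=qbp^{-1}b^{-1}$. Then $v\,bqb=b^2ab=1$, so $v^{-1}=bqb$ and
\[
zvzv^{-1}=qb\,(p^{-1}b)\,q\,(p^{-1}b)\,q\,(p^{-1}b)=q\,ba^3\,q^{-1}=1 .
\]
As $\chi(v)=-1$ and $\rho(z)=ab^{-1}\ne1$, Lemma \ref{klein} applies again.

Finally let $n=6$. Put $e=pq$ and $u=eae^{-1}=qbp^{-1}$. Then $ub=q(ba)q^{-1}$. If $r\equiv2$ or $3\pmod6$, the orders of $u$, $b$ and $ub$ are therefore $2,3,6$ in some order. If $r\equiv4\pmod6$, first interchange $a$ and $b$, so that $a=b^{-2}$ and $|b|=6$. Then
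\[
u'=e(aba)e^{-1}=qb\,u\,bp^{-1}\qquad\text{and}\qquad u'b=qb\,u\,baq^{-1}=(qb)u(qb)^{-1},
\]
so $u'$, $b$ and $u'b$ have orders $2,6,3$.

In each case we have a quotient $\langle b,ece^{-1}\rangle$ of the $(2,3,6)$ triangle group, with $1\ne c\in B$. If it were finite, (\ref{serre}) would give $e\in B$, whereas $e$ has infinite order. Every proper quotient of this triangle group is finite. So $E$ contains the triangle group itself, and hence $\Z^2$. \qed

\section{Proof of Theorem \ref{knot}}

With $x=u^{-1}$ and $b=t^{-1}$ we have
\[
G=G(\mathcal P_r)=\langle x,b\mid b^5,\ pb^3=bq\rangle,\qquad p=x^r,\quad q=x .
\]
This is $E(r,5)$, directly if $r\equiv2\pmod5$ and after interchanging $a$ and $b$ if $r\equiv3\pmod5$. By the results of \cite{EJ} stated in Section 1, $G$ is an aspherical product of $A=\langle x\rangle$ and $B=\langle b\rangle$.

Let $D\colon A*B\to\Z G$ be the map with $D(ww')=D(w)+wD(w')$, $D(A)=0$ and $D(b)=1-b$, and put $R=pb^3q^{-1}b^{-1}$. If $w$ is trivial in $G$ then $D(w)\in\Z G\cdot D(R)$. The boundary map $C_2(X)\to C_1(X)$ is $\xi\mapsto\xi D(R)$, and it is injective because $X$ is contractible.

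Put $e=pq=x^{r+1}$ and $y=(bp)\,qb^{-1}(bp)^{-1}$. In the following calculation the equalities hold in $A*B$, and each arrow exchanges $bq$ and $pb^3$ in the bracket before it:
\begin{align*}
y^2bp=beb^3[bq]b^{-1}&\to beb^3pb^2=bq[pb^3]pb^2\\
&\to bqbeb^2=bqbpb^{-1}[bq]b^2\\
&\to bqbpb^{-1}p=bqb[pb^3]bp\\
&\to bqb^2qbp=[bq]b^2qbp\ \to\ e\,bp .
\end{align*}
So $y^2=e$ in $G$, and $e$ is central in $C=\langle x,y\rangle$. Replacing $bq$ by $pb^3$ after a prefix $g$ adds $gD(R)$ to the value of $D$. Hence $(1+y)D(y)=-cD(R)$, where
\[
c=1+beb^3-bq+bqbpb^{-1}-bqb .
\]
Multiplying on the left by $y-1$ gives
\begin{equation}\label{band}
(e-1)D(y)=(1-y)\,c\,D(R).
\end{equation}

\begin{lemma}\label{lone}
None of $beb^3$, $bq$, $bqbpb^{-1}$, $bqb$ lies in $C$.
\end{lemma}

\begin{proof}
The group $G$ acts on $\Z_{11}$ on the left as follows. If $r\equiv2\pmod 5$, put $x(z)=4z$ and $b(z)=5z+1$. Then $pb^3$ and $bq$ both act as $z\mapsto9z+1$. If $r\equiv3\pmod 5$, put $x(z)=5z$ and $b(z)=9z+1$. Then both act as $z\mapsto z+1$.

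In each case $b^5$ acts trivially and $e(z)=9z$. So $C$ fixes $0$, the only fixed point of $e$. The four elements send $0$ to $10,1,9,10$ in the first case and to $2,1,9,2$ in the second.
\end{proof}

Consider words
\[
w=y\,x^{i_2}y\cdots x^{i_j}y\qquad(j\ge1,\ \text{no $i_s$ divisible by $r+1$}).
\]
By the normal form in $\langle x,y\mid y^2=x^{r+1}\rangle$, it suffices to show that no such word represents an element of $A$ in $G$. Suppose that one does, with $j$ least.

Let $h_s$ be the prefix before the $s$th letter $y$, so that $h_1=1$. Then $\sum_sh_sD(y)=D(w)=\xi D(R)$ for some $\xi\in\Z G$. Multiply on the left by $e-1$, which commutes with every $h_s$. By (\ref{band}) and the injectivity of the boundary map,
\[
(e-1)\xi=\sum_sh_s(1-y)\,c .
\]
Now keep only the terms that lie in $C$. By Lemma \ref{lone} we get $\sum_sh_s(1-y)\in(e-1)\Z C$. So $\sum_sh_s=\sum_sh_sy$ in $\Z[C/\langle e\rangle]$. Since $h_1=1$, there are $s$ and $i$ with $h_sy=e^i$.

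If $s=1$ then $e=y^2=e^{2i}$, which is impossible. If $s\ge2$ then
\[
x^{i_2}y\cdots y\,x^{i_s}=y^{-1}e^iy^{-1}=e^{i-1},
\]
where the left side has $s-2$ letters $y$. For $s=2$ this contradicts the condition on $i_2$, and for $s\ge3$ it contradicts the choice of $j$.

Hence $C\cong\langle x,y\mid y^2=x^{r+1}\rangle$. This is a central extension of $\Z_2*\Z_{r+1}$ by $\Z$, so it contains $F_2\times\Z$. The same is then true of the subgroup $F(r,5)$ of index 5 in $G$. \qed

\end{document}
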